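\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Pics}{\mathcal{P}ic}
\newcommand{\Homs}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \emph{#1}}

\title{Affineness theorems for the Picard objects and the Hom stacks of a proper algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

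\begin{document}
\maketitle

\begin{abstract}
Let $f:X\to Y$ be a surjective morphism of proper algebraic stacks over an integral base. The relative representability theorem of Raynaud and Brochard says that $f^*:\Pic_Y\to\Pic_X$ is quasi-affine over a dense open subset of the base. We prove that it is affine over such a subset, and even a torsor under a flat affine group over a closed subgroup. We deduce this from an affineness theorem for morphisms to any stack with affine diagonal, which applies for instance to vector bundles and principal bundles. Over the whole base, we show that affineness fails, and we prove quasi-affineness for flat projective families over a regular base when $f$ is schematically dominant on fibers.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard way to study line bundles on a proper scheme $Y$ is to pull them back along a proper surjection $f:X\to Y$ with a simpler source. Such a morphism is rarely flat, so descent theory does not say how much is lost. Over an integral base $S$, Raynaud proved that $f^*:\Pic_{Y/S}\to\Pic_{X/S}$ becomes quasi-affine and of finite type after shrinking $S$, and deduced that it is affine when $S$ is the spectrum of a field (\cite[XII, 1.1, 1.5]{SGA6}; see \cite[4.18]{Kl} for the history). Brochard extended these statements to algebraic stacks, adding that the morphism of Picard stacks is generically of finite type with affine diagonal \cite[2.3.2, 2.3.7]{Br}.

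One would like the conclusion over a field to hold over a dense open subset. This does not follow by spreading out, because the Picard functor is not quasi-compact: it may have infinitely many components, lying over infinitely many proper closed subsets of $S$. We prove in~\ref{pic} that it is nevertheless true. Over a dense open subset, the kernel $N$ of $f^*$ is flat and affine, and $\Pic_{Y/S}/N\to\Pic_{X/S}$ is a \emph{closed immersion}. In particular $f^*$ is \emph{affine}. To our knowledge this is new already for projective schemes.

Our main theorem~\ref{main} shows that affineness is not special to line bundles. The Picard stack of $X$ is $\Homs(X,B\Gm)$, and we replace $B\Gm$ by any algebraic stack $\Z$ that is locally of finite presentation with affine diagonal. There is a dense open subset of $S$, \emph{independent of $\Z$}, over which
\[
f^*:\Homs(Y,\Z)\longrightarrow\Homs(X,\Z)
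\]
is of finite presentation, and is affine if $f$ is schematically dominant (for example if $Y$ is reduced). Neither this last condition nor the condition on the diagonal can be dropped. No tameness or projectivity is assumed. For vector bundles of higher rank we know of no earlier statement of this generality, even over a field.

It remains to ask what happens if $S$ is not shrunk and $X,Y$ are flat. Finite presentation persists (\ref{fp}). Affineness does not, even for families of nodal curves over the plane (\ref{conic}). We prove that pullback of vector bundles is quasi-affine over all of $S$ when $S$ is regular, $X$ is a scheme, $Y$ is projective and $f$ is schematically dominant on fibers (\ref{qaff}). We have not been able to decide whether regularity and projectivity are needed there.

The earlier proofs map a fiber of $f^*$ by a monomorphism to a scheme of isomorphisms, which gives no control on the image. We use flattening instead, and glue morphisms to $\Z$ along nilpotent thickenings and modifications. The main external input is that Hom stacks are algebraic with affine diagonal, due to Hall and Rydh \cite{HR} (see also \cite{Ha}). Our gluing squares are modelled on pinching \cite{Fe}, and thickening the center of a modification is familiar from pro-descent in $K$-theory \cite{Mo}. Derived descent along proper surjections is proved in \cite{HLP,BS}, and a d\'evissage by blow-ups gives generic representability of flat cohomology in \cite{BO}. The case where $f$ is flat is standard; for bundles on curves see for instance \cite{ORT}.

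\paragraph*{Contents.}
Section~\ref{s2} proves the main theorem. After some preliminary lemmas, we treat nilpotent thickenings in~\ref{snil} and the general case in~\ref{sgen}. Section~\ref{s3} contains the theorem on Picard functors (\ref{spic}), the results over the whole base (\ref{swhole}) and the counterexamples (\ref{sex}).

\paragraph*{Notations and conventions.}
Algebraic stacks are those of \cite{LMB}. We write $\Pics(X/S)$ for the Picard stack and $\Pic_{X/S}$ for the associated \emph{fppf} sheaf. A morphism $f:X\to Y$ is \emph{schematically dominant} if $\Oc_Y\to f_*\Oc_X$ is injective. Limit arguments for stacks are those of \cite[Appendix B]{Ry}. References to \cite{Br} follow the numbering of the arXiv version.

\section{A generic affineness theorem}\label{s2}

We prove Theorem~\ref{main} by reducing it to three kinds of morphisms: flat morphisms, square-zero thickenings and modifications. The point throughout is to shrink the base in a way that does not depend on $\Z$.

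\subsection{Preliminary lemmas}\label{sprel}

Until the statement of~\ref{main}, $S$ is the spectrum of a regular domain of finite type over $\mathbb Z$, and the stacks called $X,Y,D,E$, with or without decorations, are proper over $S$. A \emph{test pair} $(T,\Z)$ consists of an affine $S$-scheme $T$ of finite type and an algebraic $T$-stack $\Z$ of finite type with affine diagonal. We put
\[
H(X)=\Homs_T(X_T,\Z).
\]
A statement holds \emph{generically} if there is a nonempty open subset of $S$ over which the stacks involved are flat and the statement holds for all test pairs. When $X$ is flat, $H(X)$ is an algebraic stack, locally of finite presentation with affine diagonal. This is \cite[Theorem 1.2]{HR}, which holds over any base and for any $\Z$ locally of finite presentation with affine diagonal. Test pairs are stable under affine base change of finite type, so to study a morphism between such stacks it is enough to study its fibers over $T$-points.

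\begin{lem}\label{cancel}
Let $\mathcal A\xrightarrow{u}\mathcal B\xrightarrow{v}\mathcal C$ be morphisms of algebraic $T$-stacks with affine diagonal. Then $v$ has affine diagonal. If $vu$ is affine, so is $u$. In particular $u$ is affine if it has a retraction.
\end{lem}
\begin{proof}
In $\mathcal B\to\mathcal B\times_{\mathcal C}\mathcal B\to\mathcal B\times_T\mathcal B$, the second map and the composite are affine, so the first is affine. The morphism $u$ is a base change of $\Delta_v$ followed by a base change of $vu$.
\end{proof}

\begin{lem}\label{bc}
Let $f:X\to Y$ be a morphism and $\mathcal F$ a coherent sheaf on $X$. If $\mathcal F$ and the $R^if_*\mathcal F$ for $i\le n+\dim S$ are flat over $S$, then $R^nf_*\mathcal F$ commutes with every base change $T\to S$. This holds after shrinking $S$.
\end{lem}
\begin{proof}
Apply \cite[4.4.1]{Br} over the affine charts of $Y$. The last assertion is generic flatness.
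\end{proof}

\begin{lem}\label{flat}
If $f:X\to Y$ is faithfully flat, then $H(Y)\to H(X)$ is generically affine.
\end{lem}
\begin{proof}
Put $X_1=X\times_YX$ and $X_2=X_1\times_YX$. By flat descent, the fiber over $h\in H(X)(T)$ is the functor of descent data on $h$. The isomorphisms $hp_1\simeq hp_2$ form an affine scheme, since $H(X_1)$ has affine diagonal. The cocycle condition is closed, since $H(X_2)$ has separated diagonal.
\end{proof}

\begin{defi}
A \emph{square} consists of a morphism $f:X\to Y$ and closed substacks $E\subset X$, $D\subset Y$, with ideals $J$ and $I$, such that $f$ maps $E$ into $D$. It gives a morphism
\[
\gamma:H(Y)\longrightarrow H(X)\times_{H(E)}H(D).
\]
It is a \emph{gluing square} if $I\to f_*J$ is an isomorphism.
\end{defi}

Fix a square and a test pair. For a stack $V$ flat over $Y_T$, write $X_V=X\times_YV$, and similarly $D_V$, $E_V$. A \emph{triple} over $V$ is an object $\xi=(h,g,\alpha)$ of $\Z(X_V)\times_{\Z(E_V)}\Z(D_V)$. It is \emph{effective} if it comes from $\Z(V)$.

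Choose a smooth surjection $W\to\Z$ with $W$ affine and $\Omega_{W/\Z}$ free, of rank $m$ say. This morphism is affine. A \emph{chart} for a triple $\xi$ over $Y_T$ is an affine scheme $V$, flat over $Y_T$, with a lifting of $g|_{D_V}$ to $W$. Finitely many smooth charts cover $Y_T$: smooth surjections have sections \'etale-locally, and \'etale schemes over a closed subscheme lift Zariski-locally. A chart gives a smooth affine morphism
\[
P=X_V\times_{\Z}W\longrightarrow X_V
\]
whose relative tangent sheaf is free of rank $m$, together with a section $\sigma$ over $E_V$.

\begin{lem}\label{glue}
For a gluing square, the following hold generically.
\begin{itemize}
\item[a)] The functor from $\Z(V)$ to triples over $V$ is fully faithful. In particular $\gamma$ is a monomorphism.
\item[b)] Effectivity of a triple is local for the fpqc topology on $V$.
\item[c)] If $V$ is a chart and $\sigma$ extends to $X_V$, then $\xi$ is effective over $V$.
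\end{itemize}
\end{lem}
\begin{proof}
By~\ref{bc}, we may assume that $I=f_*J$ after any base change. For $V$ affine and flat over $Y_T$, the surjection $\Gamma(V,\Oc)\to\Gamma(D_V,\Oc)$ then has kernel $\Gamma(X_V,J)$. Hence
\begin{equation}\label{milnor}
\Gamma(V,\Oc)=\Gamma(X_V,\Oc)\times_{\Gamma(E_V,\Oc)}\Gamma(D_V,\Oc).
\end{equation}
Thus morphisms from $X_V$ and $D_V$ to an affine scheme that agree on $E_V$ come from a unique morphism on $V$. Applied to $W$, this gives c). Applied to the affine $V$-schemes $\Isom(g_1,g_2)$ for $g_1,g_2\in\Z(V)$, it gives a) for affine $V$, and hence for all $V$ by smooth descent.

Suppose that $\xi$ comes from $g'\in\Z(V')$ over an fpqc cover $V'\to V$. By a), the descent datum on $\xi_{V'}$ induces one on $g'$. A stack with affine diagonal satisfies fpqc descent \cite[10.7]{LMB}, so $g'$ descends to $V$, and so does the isomorphism between its triple and $\xi_{V'}$. This proves b).
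\end{proof}

The last lemma is a weak form of flattening, valid for arbitrary stabilizers.

\begin{lem}\label{flatten}
Let $f:X\to Y$ be surjective, with $Y$ reduced. There are a proper representable morphism $b:Y'\to Y$ that is an isomorphism over a dense open substack, a proper faithfully flat morphism $X'\to Y'$, and a $Y$-morphism $X'\to X$.
\end{lem}
\begin{proof}
By Chow's lemma \cite[1.1]{Ol}, $X$ admits a proper surjection from a projective $S$-scheme. So we may assume that $f$ is representable. It is flat over a dense open $Y^\circ\subset Y$. The Hilbert functor $\mathrm{Hilb}_{X/Y}\to Y$ is representable, separated and locally of finite type \cite[1.1]{OS}, and $X$ defines a section of it over $Y^\circ$. Let $Y'$ be the reduced closure of this section and $X'\to Y'$ the universal family.

Let $V\to Y$ be smooth with $V$ affine. By \cite[5.2.2, 5.7.9]{RG}, there is a blow-up $V'\to V$, with center outside $Y^\circ$, such that the strict transform of $X_V$ is flat. The resulting proper map $V'\to\mathrm{Hilb}_{X_V/V}$ has image $Y'_V$. Hence $Y'_V$ is proper over $V$. Finally, the image of $X'\to Y'$ is closed and contains $Y^\circ$, so it is all of $Y'$.
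\end{proof}

\subsection{The case of a nilpotent thickening}\label{snil}

\begin{lem}\label{closed}
For a gluing square with $J^2=0$, the morphism $\gamma$ is generically a closed immersion. If $f$ is finite, it is generically an isomorphism.
\end{lem}
\begin{proof}
Note that $I^2=0$. Shrink $S$ so that~\ref{glue} holds and $\mathcal N=R^1f_*J$ is flat and commutes with base change. Let $\xi$ be a triple over $Y_T$ and $V$ a smooth chart. The local extensions of $\sigma$ to $X_V$ form a torsor under $J^{\oplus m}$. Its class
\[
o_V\in H^1(X_V,J)^m=\Gamma(V,\mathcal N_V)^m
\]
commutes with base change on $T$ and with localization on $V$.

If $o_V=0$, then $\xi$ is effective over $V$ by~\ref{glue}~c). Conversely, suppose that $\xi_V$ comes from a morphism $V\to\Z$. The given lifting to $W$ over $D_V$ extends to $V$, because $V$ is affine, $I^2=0$ and $W\to\Z$ is smooth. Its pullback to $X_V$ extends $\sigma$. Thus the fiber of $\gamma$ over $\xi$ is the subfunctor of $T$ on which the $o_V$ vanish, for $V$ in any covering family of charts. If $f$ is finite, then $\mathcal N=0$ and we are done.

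In general we show that this subfunctor is closed, which can be checked \'etale-locally near a point $t\in T$. We use the following theorem of Raynaud and Gruson (\cite{RG}, \cite[Tag 05ME]{St}). If a coherent sheaf on a $T$-scheme $V$ of finite type is flat over $T$ and $v\in V_t$, then, after replacing $T$ by an affine \'etale neighborhood of $t$ with the same residue field, $v$ has an affine open neighborhood on which the sections of the sheaf form a projective $\Oc(T)$-module.

So we may assume that $Y_t$ is covered by finitely many smooth charts $V$ with $\Gamma(V,\mathcal N_V)$ projective. As $Y$ is proper, they cover $Y_T$ after shrinking $T$ around $t$. Write each module as a direct summand of a free module. The subfunctor is then the closed subscheme defined by the coordinates of the $o_V$.
\end{proof}

\begin{prop}\label{nil}
For a square with $J^2=0$ and $f$ schematically dominant, $\gamma$ is generically affine.
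\end{prop}
\begin{proof}
The finite $\Oc_Y$-algebra $\mathcal A=f_*\Oc_X\times_{f_*\Oc_E}\Oc_D$ contains $\Oc_Y$. It is an extension of $\Oc_D$ by the square-zero ideal $I'=f_*J$. Put $Y'=\Spec_Y\mathcal A$. Then $X\to Y'$, with the substacks $E$ and $D$, is a gluing square. By~\ref{closed}, the morphism $H(Y')\to H(X)\times_{H(E)}H(D)$ is generically a closed immersion. It remains to treat $H(Y)\to H(Y')$.

Since $\mathcal A=\Oc_Y+I'$ and $II'=0$, the submodule $I$ is an ideal of $\mathcal A$. Let $D'\subset Y'$ be the closed substack it defines. The finite morphism $Y'\to Y$, with $D'$ and $D$, is a gluing square. So generically, by~\ref{closed},
\[
H(Y)=H(Y')\times_{H(D')}H(D).
\]
The inclusion $I\subset I'$ gives a section of $D'\to D$. Hence $H(D)\to H(D')$ has a retraction and is affine by~\ref{cancel}. Its base change $H(Y)\to H(Y')$ is affine too.
\end{proof}

\begin{prop}\label{qc}
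If $D\subset Y$ is a surjective closed immersion, then $H(Y)\to H(D)$ is generically quasi-compact.
\end{prop}
\begin{proof}
We may assume that the ideal $I$ has square zero and that $Y$ and $D$ are flat. Consider the deformation to the normal cone
\[
\widetilde Y=\Spec_Y\bigl(\Oc_Y[\lambda]+\lambda^{-1}I[\lambda]\bigr).
\]
Its algebra is an extension of $\Oc_D[\lambda]$ by $\lambda^{-1}I[\lambda]$, so $\widetilde Y$ is proper and flat over $\mathbb A^1_S$. Over $\Gm$ it equals $Y\times\Gm$. The projection to $Y$ of its fiber at $\lambda=0$ factors through $D$. Let $\widetilde H$ be the algebraic stack over $\mathbb A^1_T$ of morphisms from $\widetilde Y$ to $\Z$. Then $\widetilde H|_{\Gm}=H(Y)\times\Gm$, and there is a morphism $\iota:H(D)\to\widetilde H$ over $\lambda=0$.

Let $\mathcal U\subset H(D)$ be a quasi-compact open substack, and choose a quasi-compact open $\widetilde{\mathcal U}\subset\widetilde H$ containing $\iota(\mathcal U)$. Let $g\in H(Y)(K)$ be a field-valued point with $g|_D\in\mathcal U$. Composing $g$ with $\widetilde Y\to Y$ gives a map $\mathbb A^1_K\to\widetilde H$. It equals $(g,\mathrm{id})$ over $\Gm$ and sends $0$ to $\iota(g|_D)$. So it sends the generic point into $\widetilde{\mathcal U}$, and $g$ lies in the image of $\widetilde{\mathcal U}|_{\Gm}$ in $H(Y)$. This image is a noetherian open substack that does not depend on $g$. The preimage of $\mathcal U$ is open in it, hence quasi-compact.
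\end{proof}

\subsection{General case (modifications and flattening)}\label{sgen}

\begin{prop}\label{modif}
Let $b:Y'\to Y$ be representable, schematically dominant, and an isomorphism outside a closed subset $C\subset|Y|$. There are closed substacks $D\subset Y$ and $E\subset Y'$ forming a square, with $|D|\subset C$ and $E\to D$ schematically dominant, such that generically
\[
\gamma:H(Y)\longrightarrow H(Y')\times_{H(E)}H(D)
\]
has a retraction compatible with the projections to $H(Y')$.
\end{prop}
\begin{proof}
Let $I$ be a coherent ideal defining $C$, and put $J=I\Oc_{Y'}$.

\step{Choice of the ideal.}
The graded module $M^i=\bigoplus_{n\ge0}R^ib_*J^n$ is finitely generated over $\bigoplus I^n$. As in \cite[III, 3.3.2]{EGA}, this is the finiteness theorem for the base change of $b$ to $\Spec_Y\bigoplus I^n$. Choose $c\ge1$ such that $M^0,M^1,M^2$ are generated in degrees at most $c$, and such that $I^c$ kills $M^1$, $M^2$ and $b_*\Oc_{Y'}/\Oc_Y$. For $n\ge c$ and $i\le2$, the image of $R^ib_*J^{n+c}\to R^ib_*J^n$ is $I^cR^ib_*J^n$. After replacing $I$ by $I^{2c}$, we therefore have $b_*J\subset\Oc_Y$, and
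\begin{equation}\label{zero}
R^ib_*J^{n+1}\to R^ib_*J^n\ \text{ is zero for } i=1,2\text{ and all } n\ge1 .
\end{equation}
For $n\ge1$, let $E_n\subset Y'$ and $D_n\subset Y$ be defined by $J^n$ and $b_*J^n$. They form a gluing square, $E_n\to D_n$ is schematically dominant, and $|D_n|\subset C$. Let $\gamma_n:H(Y)\to\mathcal H_n$ be the corresponding morphism.

\step{Shrinking the base.}
Generic flatness applies to $\bigoplus J^n/J^{n+1}$ and to the finitely many nonzero $M^i$, since these are finite modules over algebras of finite type. After shrinking $S$ once, all the $E_n$, $J^n$ and $R^ib_*J^n$ are thus flat. Then the $J^n$ commute with base change, and by~\ref{bc} so does~\eqref{zero}. We also arrange that~\ref{glue} holds for $n=2,3$.

We claim that the restriction $\rho:\mathcal H_3\to\mathcal H_2$ factors through the monomorphism $\gamma_2$, say $\rho=\gamma_2r$. Then $\gamma_2r\gamma_3=\gamma_2$, so $r$ is a retraction of $\gamma_3$ over $H(Y')$. The proposition follows with $D=D_3$ and $E=E_3$.

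\step{Proof of the claim.}
Let $\xi\in\mathcal H_3(T)$ and let $V$ be a smooth chart for it. We work over $V$, and all cohomology is taken on $Y'_V$. We have a section $\sigma_3$ of $P\to Y'_V$ over $E_3$. Given a section $\sigma_n$ over $E_n$, with $n\ge3$, we construct a section $\sigma_{n+1}$ over $E_{n+1}$ that agrees with it on $E_{n-1}$.

The thickenings $E_n\subset E_{n+2}$ and $E_{n-1}\subset E_{n+1}$ have square zero. Let $o\in H^1(J^n/J^{n+2})^m$ be the obstruction to extending $\sigma_n$ to $E_{n+2}$. The obstruction to extending $\sigma_n|_{E_{n-1}}$ to $E_{n+1}$ is the image of $o$ under
\[
H^1(J^n/J^{n+2})^m\longrightarrow H^1(J^n/J^{n+1})^m\longrightarrow H^1(J^{n-1}/J^{n+1})^m .
\]
Let $o'$ be its image in the middle group. The boundary of $o'$ in $H^2(J^{n+1})^m$ comes from $H^2(J^{n+2})^m$, so it vanishes by~\eqref{zero}. Hence $o'$ comes from $H^1(J^n)^m$. Its image in the last group is then zero, because $H^1(J^n)\to H^1(J^{n-1})$ is zero. This gives $\sigma_{n+1}$.

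The sections $\sigma_{n+1}|_{E_n}$, for $n\ge2$, are compatible. Let $\widehat V$ be the spectrum of the $I$-adic completion of $\Oc(V)$, and write $P=\Spec\mathcal B$ over $Y'_{\widehat V}$. For coherent $\mathcal F$ on $Y'_{\widehat V}$, the theorem on formal functions \cite[V.3]{Kn} gives $\Hom(\mathcal F,\Oc)=\varprojlim\Hom(\mathcal F,\Oc/J^n)$. This passes to filtered unions, so it holds for $\mathcal B$ and $\mathcal B\otimes\mathcal B$. Our compatible system therefore comes from a section of $P$ over $Y'_{\widehat V}$ extending $\sigma_3|_{E_2}$.

By~\ref{glue}~c), $\rho(\xi)$ is effective over $\widehat V$. It is also effective over $V\setminus C$, where $b$ is an isomorphism. These two schemes form an fpqc cover of $V$, and~\ref{glue}~b) proves the claim.
\end{proof}

\begin{thm}\label{main}
Let $S$ be an integral scheme and $f:X\to Y$ a surjective morphism of proper and finitely presented algebraic $S$-stacks. There is a nonempty open $U\subset S$, over which $X$ and $Y$ are flat, with the following property. For every $U$-scheme $T$ and every algebraic $T$-stack $\Z$ that is locally of finite presentation with affine diagonal, the morphism
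\[
f^*:\Homs_T(Y_T,\Z)\longrightarrow\Homs_T(X_T,\Z)
\]
\begin{itemize}
\item[a)] is of finite presentation with affine diagonal;
\item[b)] is affine, provided that the generic fiber of $f$ is schematically dominant.
\end{itemize}
\end{thm}

\begin{rem}
Taking $\Z=BG$, one open subset $U$ works for $\Bun_G(Y)\to\Bun_G(X)$ for all flat affine group schemes $G$ of finite presentation. The case $G=\Gm$ of a) is part b) of \cite[2.3.2]{Br}, which we do not use. Its proof in the arXiv version appeals to \cite[2.1.4]{Br}, stating that a monomorphism locally of finite type with locally noetherian target is quasi-affine. That lemma needs a quasi-compactness assumption, as $\coprod_p\Spec\mathbb F_p\to\Spec\mathbb Z$ shows. The results that we use from \cite{Br} (2.1.3, 2.3.1 and 4.4.1) do not depend on it.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite[1.2]{HR} and~\ref{cancel}, $f^*$ is locally of finite presentation with affine diagonal wherever $X$ and $Y$ are flat. So in a) only quasi-compactness is in question.

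\step{Reduction to test pairs.}
After shrinking $S$, the morphism $f$ comes from the spectrum $S_0$ of a regular finitely generated subring of $\Oc(S)$. Schematic dominance of the generic fiber descends to $S_0$. It then spreads out, because the kernel of $\Oc_Y\to f_*\Oc_X$ is coherent.

Consider the fiber of $f^*$ over a morphism $h:X_T\to\Z$, with $T$ affine. Since $f$ is surjective, this fiber is unchanged if $\Z$ is replaced by a quasi-compact open substack containing the image of $h$. Then $\Z$ and $h$ come from a test pair over $S_0$. We may therefore work in the setting of~\ref{sprel}, and assume in b) that $f$ is schematically dominant.

\step{Proof of} b).
We use noetherian induction. So we assume the result for all schematically dominant morphisms to closed substacks of $Y$ with support different from $|Y|$.

Suppose first that $Y$ is reduced, and take $X'\to Y'\to Y$ as in~\ref{flatten}. The morphism $b:Y'\to Y$ is surjective, hence schematically dominant. Choose $D$ and $E$ as in~\ref{modif}, with $C$ nowhere dense. Consider
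\[
H(Y)\longrightarrow H(Y')\times_{H(E)}H(D)\longrightarrow H(Y')\longrightarrow H(X').
\]
Generically, the first map is affine by~\ref{modif} and~\ref{cancel}. The second is a base change of $H(D)\to H(E)$, which is affine by induction. The third is affine by~\ref{flat}. The composite factors through $H(X)$, so $H(Y)\to H(X)$ is affine by~\ref{cancel}.

In general, let $X_n\subset X$ be defined by the $n$-th power of the nilradical, and let $Y_n$ be its schematic image in $Y$. Then $Y_1=Y_{\mathrm{red}}$, and $X_n\to Y_n$ equals $f$ for large $n$. We have just treated $n=1$. By~\ref{nil}, the morphism
\[
H(Y_{n+1})\longrightarrow H(X_{n+1})\times_{H(X_n)}H(Y_n)
\]
is generically affine. Induction on $n$ finishes the proof of b).

\step{Proof of} a).
Factor $f$ through its schematic image, and apply b) and~\ref{qc}.
\end{proof}

\section{Corollaries, examples and applications}\label{s3}

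\subsection{The Picard functor}\label{spic}

For Picard functors no dominance assumption is needed, and we can also control the image.

\begin{thm}\label{pic}
Let $S$ be an integral scheme and $f:X\to Y$ a surjective morphism of proper and finitely presented algebraic $S$-stacks. Over a nonempty open subset of $S$, both Picard functors are algebraic spaces, and:
\begin{itemize}
\item[a)] the kernel $N$ of $f^*:\Pic_{Y/S}\to\Pic_{X/S}$ is a flat affine group scheme of finite presentation;
\item[b)] the morphism $\Pic_{Y/S}/N\to\Pic_{X/S}$ is a closed immersion.
\end{itemize}
In particular $f^*$ is affine and of finite presentation over this subset.
\end{thm}

We may assume that $S$ is as in~\ref{sprel}. In this subsection a \emph{group} is a commutative group algebraic space locally of finite type over $S$. Spreading out the theory over a field \cite[VI$_{\rm A}$]{SGA3}, we see that a homomorphism between groups of finite type is generically faithfully flat onto a closed subgroup, and that its cokernel is generically a group of finite type.

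Write $P_X=\Pic_{X/S}$. Generically it is a group \cite[2.1.3]{Br}, and $\Pics(X/S)$ is a gerbe over it. Hence, by~\ref{main}~a), $f^*:P_Y\to P_X$ is generically of finite type for every surjective $f$.

The torsion component $P^\tau$ of a group $P$ consists of the points having, fiber by fiber, a multiple in the identity component. Call $P$ \emph{admissible} if $P^\tau$ is an open and closed subgroup of finite type. A group of finite type is its own torsion component. It follows that if $u:P\to P'$ is a homomorphism of finite type and $P'$ is admissible, then $P$ is admissible and
\begin{equation}\label{tau}
P^\tau=u^{-1}(P'^\tau).
\end{equation}
The group $P_X$ is admissible when $X$ is a flat projective scheme with geometrically integral fibers (\cite[XIII, 4.7]{SGA6}, \cite[6.16]{Kl}). After shrinking $S$ and making a finite flat base change, Chow's lemma gives a surjection onto any $X$ from a finite disjoint union of such schemes. So every $P_X$ is generically admissible.

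Let $R$ be a valuation ring over $S$ with algebraically closed fraction field $K$. Every \emph{fppf} cover of $\Spec R$ has a section. Thus $P_X(R)=\Pic(X_R)$, and epimorphisms of sheaves are surjective on $R$-points. For admissible $P$, put
\[
\Pi(P)=P(K)\big/\bigl(P(R)+P^\tau(K)\bigr).
\]
In the next two lemmas, the open subset of $S$ does not depend on $R$.

\begin{lem}\label{ker}
Let $d:P\to P'$ be a homomorphism of admissible groups. Generically:
\begin{itemize}
\item[a)] if $z\in P'(R)$ and $z_K\in dP^\tau(K)$, then $z\in dP^\tau(R)$;
\item[b)] the map $\Pi(\Ker d)\to\Pi(P)$ is injective.
\end{itemize}
\end{lem}
\begin{proof}
Generically, $d$ maps $P^\tau$ faithfully flatly onto a closed subgroup of $P'^\tau$, which is then closed in $P'$. This gives a). For b), let $x=y+p$ with $dx=0$, $y\in P(R)$ and $p\in P^\tau(K)$. By a), $dy=dq$ for some $q\in P^\tau(R)$. Then $x=(y-q)+(p+q)$, and both terms lie in $\Ker d$. We conclude by~\eqref{tau}.
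\end{proof}

\begin{lem}\label{pi}
If $f:X\to Y$ is surjective, then $\Pi(P_Y)\to\Pi(P_X)$ is generically injective.
\end{lem}
\begin{proof}
Let $x\in P_Y(K)$ have trivial image in $\Pi(P_X)$. By~\eqref{tau}, it suffices to show that
\begin{equation}\label{goal}
f^*x\in f^*P_Y(R)+P_X^\tau(K).
\end{equation}

\step{Square-zero immersions.}
Let $I$ be the ideal of $X$ in $Y$. By~\ref{bc}, the functors $T\mapsto H^i(Y_T,I_T)$ on affine schemes are generically vector groups $V_i$, for $i=1,2$. The sequence $0\to I\to\Oc_Y^\times\to\Oc_X^\times\to0$ gives an exact sequence of sheaves
\begin{equation}\label{oort}
V_1\longrightarrow P_Y\longrightarrow P_X\xrightarrow{\ d\ }V_2 .
\end{equation}
So $(\Ker d)(R)=f^*P_Y(R)$, and~\ref{ker}~b) gives~\eqref{goal}.

\step{Faithfully flat morphisms.}
Take $X_1,X_2$ as in~\ref{flat}, and put $d=p_1^*-p_2^*:P_X\to P_{X_1}$. The functor $G_i$ of global units on $X_i$ is generically a group of finite type. A point of $\Ker d$ is locally given by a line bundle $L$ admitting an isomorphism $p_1^*L\simeq p_2^*L$. The failure of the cocycle condition defines a homomorphism
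\[
c:\Ker d\longrightarrow\operatorname{Coker}(G_1\to G_2).
\]
By flat descent, $\Ker c$ is the image sheaf of $f^*$. Applying~\ref{ker}~b) to $d$ and then to $c$ gives~\eqref{goal}.

\step{The general case.}
We use noetherian induction on $|Y|$. By the first case we may assume that $Y$ is reduced. By the second case and~\ref{flatten}, we may assume that $f$ is the morphism $b:Y'\to Y$ of that lemma. Take $D$ and $E$ as in~\ref{modif}. The class of $x|_D$ vanishes in $\Pi(P_E)$, hence in $\Pi(P_D)$ by induction. Apply~\ref{ker}~b) to the difference map $P_{Y'}\times P_D\to P_E$. Modulo torsion components, $(b^*x,x|_D)$ is then given by line bundles on $Y'_R$ and $D_R$ that are isomorphic on $E_R$. The retraction of~\ref{modif}, for $\Z=B\Gm$, shows that the first of them comes from $Y_R$. This is~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pic}]
We know that $N$ is generically of finite type, so for a) it suffices to show that its generic fiber is affine. If $f$ is schematically dominant, this fiber is a quotient of the kernel of the morphism of Picard stacks, which is an affine algebraic group by~\ref{main}~b). If $f$ is a square-zero immersion, it is a quotient of $V_1$ by~\eqref{oort}. Any $f$ is a composite of morphisms of these two kinds. Since affine algebraic groups are stable under subgroups, quotients and extensions, a) follows.

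Now $P_Y/N$ is an algebraic space, and $P_Y/N\to P_X$ is a monomorphism of finite type. For b) it remains to check the valuative criterion of properness. Let $z\in P_X(R)$ and $x\in P_Y(K)$ satisfy $z_K=f^*x$. By~\ref{pi}, we have $x=y+p$ with $y\in P_Y(R)$ and $p\in P_Y^\tau(K)$. By~\ref{ker}~a), $z-f^*y$ lies in $f^*P_Y^\tau(R)$. So $z$ comes from $P_Y(R)$, as required.
\end{proof}

\subsection{Results over the whole base}\label{swhole}

\begin{cor}\label{fp}
Let $S$ be any scheme and $f:X\to Y$ a surjective morphism of proper, flat and finitely presented algebraic $S$-stacks. Let $\Z$ be locally of finite presentation over $S$ with affine diagonal. Then $f^*:\Homs_S(Y,\Z)\to\Homs_S(X,\Z)$ is of finite presentation.
\end{cor}
\begin{proof}
Only quasi-compactness is in question. We may assume that $S$ is affine and that $f$ comes from a noetherian scheme $S_0$. By noetherian induction, $S_0$ is a finite union of integral locally closed subschemes over which~\ref{main}~a) holds. The preimage of a quasi-compact open substack is thus a finite union of quasi-compact subsets.
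\end{proof}

In particular, a family of vector bundles or principal bundles on the fibers of $Y$ is bounded as soon as its pullback to $X$ is bounded. Affineness also lets us transfer moduli spaces.

\begin{cor}
Let $f:X\to Y$ be a schematically dominant morphism of proper algebraic stacks over a field, and $G$ an affine algebraic group. If an open substack $\mathcal U\subset\Bun_G(X)$ has a good moduli space $M$, then the stack of $G$-bundles on $Y$ whose pullback lies in $\mathcal U$ has a good moduli space, which is affine over $M$.
\end{cor}
\begin{proof}
This stack is affine over $\mathcal U$ by~\ref{main}, so \cite[Lemma 4.14]{Al} applies.
\end{proof}

The next theorem gives quasi-affineness with no shrinking at all. It applies to $\Z=BG$ for every flat closed subgroup $G$ of $\mathrm{GL}_{r,S}$.

\begin{thm}\label{qaff}
Let $S$ be a regular noetherian scheme, $X$ a flat proper $S$-scheme and $Y$ a flat projective $S$-scheme. Let $f:X\to Y$ be schematically dominant on every fiber. Let $\Z=[W/\mathrm{GL}_r]$, with $W$ a separated algebraic space of finite type over $S$. Then
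\[
f^*:\Homs_S(Y,\Z)\longrightarrow\Homs_S(X,\Z)
\]
is quasi-affine. If the geometric fibers of $X$ and $Y$ are reduced and connected, then $f^*:\Pic_{Y/S}\to\Pic_{X/S}$ is quasi-affine too.
\end{thm}
\begin{proof}
The last assertion follows from the case $\Z=B\Gm$ by descent, since the morphism of Picard stacks is then the base change of the morphism of Picard functors \cite[2.3.1]{Br}.

We may assume that $S$ is affine. Let $T$ be affine of finite type over $S$. A morphism $X_T\to\Z$ consists of a vector bundle $\mathcal E$ of rank $r$ and a section of the associated bundle with fiber $W$. Let $\Phi$ be the fiber of $f^*$ over it. By~\ref{fp}, $\Phi$ is of finite type over $T$. Its fibers are schemes by~\ref{main}, so it is an algebraic space. Let $\mathcal F$ be the universal bundle on $Y_\Phi$, and let $p:Y_\Phi\to\Phi$ and $q:Y_\Phi\to Y$ be the projections.

\step{An ample line bundle on $\Phi$.}
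Choose $n$ such that $\mathcal F(n)$ is globally generated and has no higher cohomology on the fibers of $p$. Then $\mathcal V=p_*\mathcal F(n)$ is locally free and commutes with base change. By \cite[III, 7.7.6]{EGA}, there is a coherent sheaf $Q$ on $T$ with
\[
\Hom(Q,M)=H^0\bigl(X_T,\mathcal E\otimes f^*\Oc(n)\otimes M\bigr)
\]
functorially in the quasi-coherent $\Oc_T$-module $M$. Pulling back sections defines a map $Q_\Phi\to\mathcal V^\vee$. It is surjective, because pullback of sections is injective on each fiber. We get a morphism $\phi$ from $\Phi$ to the Grassmannian of quotients of $Q$.

The morphism $f$ stays schematically dominant after any base change \cite[IV, 11.10.9]{EGA}. So over any $\Phi$-scheme, $\mathcal F(n)$ is the image of $p^*\mathcal V\to(f_*\mathcal E)(n)$. Thus $\phi$ determines $\mathcal F$ and the isomorphism $f^*\mathcal F\simeq\mathcal E$. The section of the bundle with fiber $W$ is determined by its pullback to $X$, since $W$ is separated. Hence $\phi$ is a monomorphism of finite type, and it is quasi-affine by Zariski's main theorem. Therefore $\Phi$ is a scheme and $\det\mathcal V^\vee$ is ample.

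\step{A power of this bundle comes from $T$.}
Since $S$ is regular, every coherent sheaf on $X$ or $Y$ is perfect relative to $S$. Since $X$ and $Y$ are flat, its derived pullback is perfect relative to $\Phi$. So there is a homomorphism on the Grothendieck group of coherent sheaves,
\[
\delta:G_0(Y)\longrightarrow\Pic(\Phi),\qquad[\mathcal M]\longmapsto\det Rp_*(\mathcal F\otimes Lq^*\mathcal M),
\]
and $\delta[\Oc(n)]=\det\mathcal V$.

Let $\mathcal M'$ be coherent on $X$. By flatness over $S$, the $Y$-schemes $X$ and $Y_\Phi$ are Tor-independent. Base change and the projection formula then identify $\delta(f_*[\mathcal M'])$ with the determinant of the cohomology of $\mathcal E\otimes^L\mathcal M'$ along $X_\Phi\to\Phi$. This is the pullback of the same determinant along $X_T\to T$.

Finally, $f_*:G_0(X)\to G_0(Y)$ has torsion cokernel. Indeed, every integral closed $Z\subset Y$ is the image of an integral closed $Z'\subset X$ that is generically finite over it. The class $f_*[\Oc_{Z'}]$ is a positive multiple of $[\Oc_Z]$ plus classes with smaller support, and noetherian induction applies. Thus a positive power of $\det\mathcal V^\vee$ comes from $T$. So $\Oc_\Phi$ is ample over $T$, which means that $\Phi$ is quasi-affine.
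\end{proof}

\subsection{Examples}\label{sex}

\begin{ex}
Both hypotheses in~\ref{main}~b) are needed. For $S\amalg S\to S$, the morphism $f^*$ is the diagonal of $\Z$. For $S\to S[\varepsilon]$ and $\Z=B\Gm$, it is $B(\Gm\times\mathbb G_{\rm a})\to B\Gm$, which is not representable.
\end{ex}

\begin{ex}\label{conic}
Shrinking the base is needed in~\ref{main}~b) and~\ref{pic}, and ``quasi-affine'' cannot be improved to ``affine'' in~\ref{qaff}. Let $S=\Spec k[s,t]$ and let $Y\subset\mathbb P^2_S$ be the conic $xy=stz^2$. The total space is regular outside the point $o$ given by $s=t=x=y=0$. Let $f:X\to Y$ be the blow-up of the Weil divisor $s=x=0$. It is an isomorphism outside $o$, and $f^{-1}(o)\simeq\mathbb P^1$.

Over $z=1$, the scheme $X$ is covered by two copies of $\mathbb A^3$, which map to $S$ by $(s,u,y)\mapsto(s,uy)$ and $(x,v,t)\mapsto(xv,t)$. So $X$ and $Y$ are flat projective families of connected nodal curves. The tautological line bundle $L$ of the blow-up has degree $1$ on $f^{-1}(o)$, so it does not descend over the origin of $S$. Away from the origin, $f$ is an isomorphism. For the Picard stacks as for the Picard functors, the fiber of $f^*$ over $L$ is therefore $\mathbb A^2_k\setminus\{0\}$, which is not affine.
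\end{ex}

\begin{ex}
The last assertion of~\ref{qaff} does not extend to arbitrary flat proper stacks, even for faithfully flat $f$. Take $S=\Spec k[\pi]$, $X=\Spec k[\sqrt\pi]$ and $Y=[X/\mu_2]$. Then $\Pic_{X/S}=0$. The line bundle on $Y$ given by the nontrivial character of $\mu_2$ is trivial where $\pi\neq0$, and nontrivial on the geometric fiber at $\pi=0$. Hence $\Pic_{Y/S}\to\Pic_{X/S}$ is not separated.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Al} J.~Alper. Good moduli spaces for Artin stacks. \emph{Ann. Inst. Fourier} 63 (2013).
\bibitem{BS} B.~Bhatt and P.~Scholze. Projectivity of the Witt vector affine Grassmannian. \emph{Invent. Math.} 209 (2017).
\bibitem{BO} D.~Bragg and M.~Olsson. Representability of cohomology of finite flat abelian group schemes. arXiv:2107.11492.
\bibitem{Br} S.~Brochard. Finiteness theorems for the Picard objects of an algebraic stack. \emph{Adv. Math.} 229 (2012), 1555--1585. arXiv:0904.1166.
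\bibitem{Fe} D.~Ferrand. Conducteur, descente et pincement. \emph{Bull. Soc. Math. France} 131 (2003).
\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique. \emph{Publ. Math. IH\'ES}, 1960--1967.
\bibitem{Ha} J.~Hall. Cohomology and base change for algebraic stacks. \emph{Math. Z.} 278 (2014).
\bibitem{HR} J.~Hall and D.~Rydh. Coherent Tannaka duality and algebraicity of Hom-stacks. \emph{Algebra Number Theory} 13 (2019).
\bibitem{HLP} D.~Halpern-Leistner and A.~Preygel. Mapping stacks and categorical notions of properness. \emph{Compos. Math.} 159 (2023).
\bibitem{Kl} S.~Kleiman. The Picard scheme. In \emph{Fundamental algebraic geometry}, AMS, 2005. Numbering as in arXiv:math/0504020.
\bibitem{Kn} D.~Knutson. \emph{Algebraic spaces}. Lecture Notes in Math. 203, Springer, 1971.
\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, 2000.
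\bibitem{Mo} M.~Morrow. Pro cdh-descent for cyclic homology and $K$-theory. \emph{J. Inst. Math. Jussieu} 15 (2016).
\bibitem{ORT} L.~Olsson, S.~Reppen and T.~Tajakka. Moduli of $\mathcal G$-bundles under nonconnected group schemes and nondensity of essentially finite bundles. arXiv:2311.05326.
\bibitem{Ol} M.~Olsson. On proper coverings of Artin stacks. \emph{Adv. Math.} 198 (2005).
\bibitem{OS} M.~Olsson and J.~Starr. Quot functors for Deligne--Mumford stacks. \emph{Comm. Algebra} 31 (2003).
\bibitem{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13 (1971).
\bibitem{Ry} D.~Rydh. Noetherian approximation of algebraic spaces and stacks. \emph{J. Algebra} 422 (2015).
\bibitem{SGA3} \emph{Sch\'emas en groupes} (SGA 3), tome I. Lecture Notes in Math. 151, Springer, 1970.
\bibitem{SGA6} \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch} (SGA 6). Lecture Notes in Math. 225, Springer, 1971.
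\bibitem{St} The Stacks Project Authors. \emph{The Stacks Project}.
\end{thebibliography}
\end{document}
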